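\documentclass[aps,prd,tightenlines,preprint,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{\boldmath Kaon-kaon interactions and the $\Xi$ and $\Omega$ baryons in the Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Excited $\Xi$ and $\Omega$ baryons are studied in the bound state approach to the Skyrme model, with all interactions between the bound kaons retained. We derive the complete mass formula of order $1/N_c$ for $P$-wave kaons accompanied by an excited kaon of any grand spin. It contains two couplings between unlike kaons, which earlier work left at their harmonic values. Flavor Ward identities determine their first-order dependence on SU(3) breaking. For a loosely bound $S$-wave kaon we obtain both in closed form and show that the harmonic approximation fails. We find all mass sum rules of this order, eleven for the 21 baryons made of $P$- and $S$-wave kaons, and show that none is protected at the next order. If $\Xi(1620)$, $\Xi(1690)$, and $\Xi(1820)$ belong to this family, $\Omega(\frac12^-)$ lies at least about 90 MeV below $\Omega(\frac32^-)$, and one of two solutions places the latter at 2015 MeV. Magnetic moment relations valid for arbitrary mixing are also given.
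\end{abstract}

\maketitle

\section{Introduction}

The data on multi-strangeness baryons have improved considerably in the last decade. The Belle Collaboration observed $\Xi(1620)$ at about 1610 MeV \cite{Belle19}, and BESIII determined $J^P=\frac12^-$ for $\Xi(1690)$ and $\frac32^-$ for $\Xi(1820)$ \cite{BES24}. The $\Omega(2012)$ was discovered \cite{Belle18}, and there is evidence for an $\Omega(2109)$ \cite{BES25}. The quantum numbers of these two states have not been measured, although the decays of $\Omega(2012)$ favor $\frac32^-$ \cite{LW26}.

Models disagree even on the order of the lowest odd-parity $\Omega$ levels. Quark models make the $\frac12^-$ and $\frac32^-$ states nearly degenerate \cite{CIK81,Baek26}. Coupled-channel calculations have placed a $\frac12^-$ state near 1.8 GeV \cite{GGNS11} or identified it with $\Omega(2109)$ \cite{Vel26}. Relations that tie this doublet to the measured $\Xi$ masses, and whose accuracy is known, are therefore useful.

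In the bound state approach \cite{CK85}, a hyperon is a soliton carrying kaons in the $P$ wave or the $S$ wave. Oh \cite{Oh07} extended the mass formula of Ref.~\cite{RRS92}, derived sum rules for masses and magnetic moments, and predicted the spin-parity since found for $\Xi(1690)$. To our knowledge, his is still the most general formula for these states. It is not complete at order $1/N_c$, however. Anharmonic terms contribute at the same order as the hyperfine splitting, and the formula allows for them only between kaons of the same kind. Such terms have been calculated for $P$-wave kaons \cite{WK94,BDR95}, and Ref.~\cite{Oh07} left their role in the resonances as an open problem.

Several related results should be mentioned. For the ground states, the complete $1/N_c$ mass formula is known from large $N_c$ QCD \cite{DJM}. Excited multiplets have been classified at large $N_c$ \cite{CL05}, and relations linear in the strange quark mass have been derived for them \cite{DPV13}. The $N_c$ dependence of $\Lambda(1405)$ in chiral dynamics was studied in Ref.~\cite{RHJ08}. We have found no calculation of the anharmonic interaction between a $P$-wave kaon and an excited one.

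In this paper we supply this interaction and work out its consequences. Section II derives the complete mass formula. In Sec.~III its two new couplings are calculated in two controlled limits, without choosing a Lagrangian. Section IV gives the sum rules, which hold to all orders in SU(3) breaking, and compares them with data. Magnetic moments are treated in Sec.~V, and Sec.~VI contains our conclusions.

\section{Quantization in bound-state model}

We first recall the standard quantization. Mode 1 is the $P$-wave kaon, of grand spin $\frac12$. Mode 2 is another bound kaon mode, of grand spin $k$; the $S$ wave has $k=\frac12$. Their energies, occupation numbers, and total grand spins are $\omega_\alpha$, $n_\alpha$, and $\bm J_\alpha$. The isospin and spin of the baryon are
\begin{equation}
I^a=D^{ai}R^i,\qquad \bm J=\bm R+\bm J_1+\bm J_2 ,
\end{equation}
where $\bm R$ is the rotor spin and $D^{ai}$ is the adjoint matrix of the collective rotation. With $\mathcal I$ the moment of inertia, the formula of Ref.~\cite{Oh07} is\footnote{The coefficient of $\bm R\cdot(\bm J_1-\bm J_2)$ printed in Ref.~\cite{Oh07} is half of that in Eq.~(\ref{old}). The mixing matrix element quoted there agrees with Eq.~(\ref{old}).}
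\begin{equation}
H=M_{\rm sol}+\sum_\alpha n_\alpha\omega_\alpha+\frac1{2\mathcal I}\Big[\bm R^2+\sum_\alpha\big(2c_\alpha\bm R\cdot\bm J_\alpha+\bar c_\alpha\bm J_\alpha^2\big)+2c_1c_2\,\bm J_1\cdot\bm J_2\Big].
\label{old}
\end{equation}
The interaction between unlike kaons is here just the cross term of the rotational energy. Omitted are the quartic kaon vertices, the exchange of mesons between the kaons through cubic vertices, and the recoil of the soliton. All of these are of order $1/N_c$.

To include them, we use only that the action is proportional to $N_c$ and is invariant under rotations, isospin, and strangeness. Let $\phi$ denote all canonically normalized fluctuations and their momenta in the body-fixed frame. At zero total momentum the Hamiltonian is $N_c$ times a function of $\phi/\sqrt{N_c}$ and $\bm R/N_c$, up to operator ordering. By isospin invariance it does not contain $D^{ai}$. Give each $\phi$ weight $\frac12$ and each $\bm R$ weight 1. A term of weight $\nu$ then has a coefficient of order $N_c^{1-\nu}$, and
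\begin{equation}
H=M_{\rm sol}+H_1+H_{3/2}+H_2+\cdots ,
\end{equation}
where $H_1$ is the harmonic Hamiltonian.

We assume that the states of interest have no accidental degeneracy with other discrete states of $H_1$. A unitary transformation $e^X$ with $[X,H_1]=-H_{3/2}$ removes $H_{3/2}$ and replaces $H_2$ by $H_2+\frac12[X,H_{3/2}]$. A commutator removes two fields or one $\bm R$, so the new term has weight at most 2. A second transformation removes the part that does not commute with $H_1$. That part affects the masses only at order $N_c^{-2}$; it includes the conversion of two $P$-wave kaons into two $S$-wave kaons. Terms of half-integer weight are odd in $\phi$ and have no diagonal elements.

The remaining operator is a scalar of weight at most 2 that conserves $n_1$ and $n_2$. Such operators are easily listed.
\begin{itemize}
\item Without kaon operators there are $1$ and $\bm R^2$.
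\item By the Wigner-Eckart theorem, each mode has one scalar bilinear and one vector bilinear. These give $n_\alpha$ and $\bm R\cdot\bm J_\alpha$.
\item Two identical bosons of grand spin $\frac12$ must couple to 1. They have one interaction energy, which multiplies $n_\alpha(n_\alpha-1)/2$.
\item An unlike pair couples to $k\pm\frac12$. It has two interaction energies, spanned by $n_1n_2$ and $\bm J_1\cdot\bm J_2$.
\end{itemize}
The complete mass formula is therefore
\begin{align}
H={}&M_{\rm sol}+\frac{\bm R^2}{2\mathcal I}+\sum_\alpha\Big[\epsilon_\alpha n_\alpha+h_\alpha\bm R\cdot\bm J_\alpha+\frac{V_\alpha}2n_\alpha(n_\alpha-1)\Big]\nonumber\\
&+U\,n_1n_2+W\,\bm J_1\cdot\bm J_2+O(N_c^{-2}).
\label{new}
\end{align}
Here $\epsilon_\alpha=\omega_\alpha+O(N_c^{-1})$, while $h_\alpha$, $V_\alpha$, $U$, and $W$ are $O(N_c^{-1})$. For $k=\frac12$ the formula holds for any fixed $n_2$, and for $k>\frac12$ it holds for $n_2\le1$. If mode 2 can decay into mode 1 and a pion, the energy denominators in $X$ take the usual $i0$. The constants are then complex, and the eigenvalues are pole positions.

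For grand spin $\frac12$ one has $\bm J_\alpha^2=n_\alpha(n_\alpha+2)/4$. Equation (\ref{old}) is thus the case $h_\alpha=c_\alpha/\mathcal I$, $V_\alpha=\bar c_\alpha/4\mathcal I$, and $\epsilon_\alpha=\omega_\alpha+3\bar c_\alpha/8\mathcal I$, with the two further conditions
\begin{equation}
U=0,\qquad w\equiv W-\mathcal I h_1h_2=0 .
\label{harm}
\end{equation}
These are the conditions that we must examine.

\section{Kaon-kaon interactions}

A direct expansion to fourth order in the kaon field can be avoided. In the SU(3) limit the $P$-wave kaon is a zero mode, so flavor symmetry controls its interactions. We assume in this Section that mode 2 is bound in that limit.

Let $Q_{fg}$ be the charge that turns flavor $g$ into $f$, and let $N_f=Q_{ff}$. Let $S_{fg}$ be the integrated scalar densities, so that the mass term is $\sum_fm_fS_{ff}$. We write $\partial_s$ for the derivative with respect to $m_s$, and $\partial_l$ for that with respect to $m_l=m_u=m_d$. Both are taken at the symmetric point.

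Take a state $\psi$ with $n_1=0$, $n_2=0$ or 1, isospin $r$, and $I_3=-r$. It contains no zero-mode quantum, so $Q_{us}\psi=0$. The state $\psi'=Q_{su}\psi$ is degenerate with it and has squared norm
\begin{equation}
N_u-N_s=\tfrac12(N_c-3n_2)-r .
\end{equation}
The commutators $[S_{ss},Q_{su}]=S_{su}$ and $[Q_{us},S_{su}]=S_{uu}-S_{ss}$ give
\begin{equation}
\langle\psi|Q_{us}S_{ss}Q_{su}|\psi\rangle=(N_u-N_s)\langle S_{ss}\rangle_\psi+\langle S_{uu}-S_{ss}\rangle_\psi .
\end{equation}
By the Feynman-Hellmann theorem, the masses $M$ and $M'$ of the two states obey
\begin{equation}
\partial_s(M'-M)=\frac{\langle S_{uu}-S_{ss}\rangle_\psi}{N_u-N_s}.
\label{ward}
\end{equation}
This is the $V$-spin equal spacing rule. We now expand both sides in $1/N_c$.

The state $\psi'$ has $n_1=1$ and isospin $r+\frac12$. At leading order $Q_{su}$ creates the zero mode and leaves mode 2 untouched. Since it commutes with $\bm J$, it preserves $\bm L=\bm R+\bm J_1$. Corrections to the state matter in Eq.~(\ref{new}) only at order $N_c^{-2}$. Hence $\psi'$ has $L=r$ and the same value $x=\langle\bm L\cdot\bm J_2\rangle$ as $\psi$. In this state $\bm R\cdot\bm J_1=-\frac12(r+\frac32)$, and $\bm J_1$ projects onto $-\bm L/[2(r+1)]$. It follows that
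\begin{equation}
M'-M=\epsilon_1+\frac{r+\frac34}{2\mathcal I}-\frac{h_1}2\Big(r+\frac32\Big)+n_2U-\frac{(W-h_2)\,x}{2(r+1)} .
\label{diff}
\end{equation}
In the symmetric limit this vanishes for every $r$, $n_2$, and $x$. Therefore $h_1=1/\mathcal I$, $U=0$, and $W=h_2$. Equation (\ref{harm}) is thus correct, with all anharmonic terms included, when SU(3) is exact.

On the right side of Eq.~(\ref{ward}), write $S_{uu}=\frac12(S_{uu}+S_{dd})+S^3$. The counting of Sec.~II allows two isovector scalars through order $N_c^0$,
\begin{equation}
S^a=\beta_0I^a+\beta D^{ai}J_2^i .
\end{equation}
The constant $\beta$ measures the leading splitting of mode 2 by an isovector quark mass. The projection theorem gives $\langle S^3\rangle_\psi=-\beta_0r-\beta x/(r+1)$. With $\nabla=\frac12\partial_l-\partial_s$, the right side becomes
\begin{equation}
\frac2{N_c}\Big[\nabla M_{\rm sol}+n_2\nabla\omega_2-\beta_0r-\frac{\beta x}{r+1}\Big]\Big[1+\frac{3n_2+2r}{N_c}\Big]+O(N_c^{-2}).
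\end{equation}
We compare this with the derivative of Eq.~(\ref{diff}). The leading constant gives $\partial_s\omega_1=2\nabla M_{\rm sol}/N_c$. The terms in $n_2$ and $x$ then give
\begin{align}
U&=\frac{m_s-m_l}{N_c}\big[3\,\partial_s\omega_1+(\partial_l-2\partial_s)\,\omega_2\big],\label{WU}\\
W-h_2&=\frac{4\beta\,(m_s-m_l)}{N_c},\label{WW}
\end{align}
up to terms of order $(m_s-m_l)^2/N_c$ and $N_c^{-2}$. These identities hold for any $k$ and any Lagrangian. The right side of Eq.~(\ref{WU}) requires only the eigenvalues of the \emph{linear} kaon equation. Both couplings start at first order in the symmetry breaking, as does $1-c_1$.

For a loosely bound $S$-wave kaon we can go beyond first order. Let $m$ be the meson mass and $B\ll m$ the binding energy. We take the SU(3) splittings to be small compared with $m$, but allow any ratio between them and $B$. We also assume that no other $S$-wave channel is resonant at threshold. The zero-range approximation \cite{BH06} then applies.

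Outside the soliton, the reduced radial wavefunction is $u(\rho)=e^{-\hat\kappa\rho}u(0)$, with $\hat\kappa=[2m(H_{\rm th}-E)]^{1/2}$. The operator $H_{\rm th}$ is the sum of the meson and baryon masses. The vector $u(0)$ lies in the resonant subspace, whose projector we call $P$, and satisfies $Pu'(0)=-\hat\gamma u(0)$. The levels solve
\begin{equation}
\det\big(P\hat\kappa P-\hat\gamma\big)=0 .
\label{zr}
\end{equation}
Both $P$ and $\hat\gamma$ are SU(3) invariant. Corrections are of relative order $r_0|\hat\kappa|$, where $r_0$ is the range of the interaction.

For $N_c\to\infty$, the resonant states consist of an antikaon and a ground-state baryon. Their other components follow from the symmetry. For $i=u,d$, the total charge at leading order is
\begin{equation}
Q_{is}=\sqrt{N_c/2}\;a_i+q_{is},
\end{equation}
where $a_i$ annihilates a $P$-wave kaon and $q_{is}$ acts on the outer meson. On an antikaon,
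\begin{equation}
q_{is}|s\bar\jmath\rangle=|i\bar\jmath\rangle-\delta_{ij}|s\bar s\rangle=\sqrt{\tfrac32}\,\delta_{ij}|\eta\rangle+\tfrac1{\sqrt2}\tau^a_{ji}|\pi^a\rangle .
\end{equation}
The resonant states with $n_1=0$ must be annihilated by $Q_{is}$, which fixes them to be
\begin{equation}
\Big(1-\sqrt{2/N_c}\;a_i^\dagger q_{is}\Big)|\bar K;\,{\rm baryon}\rangle .
\label{dress}
\end{equation}
The others are obtained by applying $Q_{si}$. They keep the form (\ref{dress}) to this order, since $q_{si}$ annihilates an antikaon.

The isospin exchange operator between the antikaon and the $P$-wave kaons is $\mathcal X=\frac12n_1+2\bm J_1\cdot\bm J_2$. Using $\tau^a_{ij}\tau^a_{kl}=2\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}$, we find the weights of the $\eta$ and $\pi$ components in Eq.~(\ref{dress}):
\begin{equation}
p_\eta=\frac3{N_c}(1+\mathcal X),\qquad p_\pi=\frac1{N_c}(3+2n_1-\mathcal X).
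\label{prob}
\end{equation}
For $n_1=0$ both equal $3/N_c$. This agrees at large $N_c$ with the exact weights $3(N_c-1)/[(N_c+3)(N_c+5)]$ and $3/(N_c+5)$ in Eq.~(16) of Ref.~\cite{RHJ08}.

The baryon in these components has one more $P$-wave kaon. Their thresholds therefore exceed that of the antikaon by $\delta_\varphi=\omega_1+m_\varphi-m_K$, for $\varphi=\pi,\eta$. Put $\kappa=\sqrt{2mB}$ and $\kappa_\varphi=\sqrt{2m(B+\delta_\varphi)}$, and let $H_K$ be $H_{\rm th}$ in the antikaon channel. Through order $1/N_c$,
\begin{equation}
P\hat\kappa P=\kappa+\frac m\kappa(H_K-E-B)+\sum_\varphi p_\varphi(\kappa_\varphi-\kappa).
\end{equation}
Equation (\ref{zr}) then says that $E$ is an eigenvalue of
\begin{equation}
H_K-B-\frac\kappa m(\hat\gamma-\kappa)+\sum_\varphi p_\varphi g_\varphi,\qquad g_\varphi=2B\Big(\sqrt{1+\delta_\varphi/B}-1\Big).
\label{Ezr}
\end{equation}
In an open channel the square root has a negative imaginary part.

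The operator $H_K$ is $m_K$ plus the ground-state mass formula with rotor spin $\bm R+\bm J_2$. It contributes $1/\mathcal I$ to $h_2$, $h_1$ to $W$, and nothing to $U$. The term in $\hat\gamma$ is SU(3) invariant. By the argument below Eq.~(\ref{diff}), it adds equally to $h_2$ and $W$, and not to $U$. Its size is such that $\mathcal Ih_2=1+O(r_0\kappa)$. Inserting Eq.~(\ref{prob}), we obtain
\begin{equation}
U=\frac3{2N_c}(g_\pi+g_\eta),\qquad w=\frac2{N_c}(3g_\eta-g_\pi).
\label{UW}
\end{equation}

As a check, take $|\delta_\varphi|\ll B$, so that $g_\varphi=\delta_\varphi$. With $m_\eta-m_K=(m_K-m_\pi)/3$, Eq.~(\ref{UW}) gives $U=(3\omega_1-m_K+m_\pi)/N_c$. This is Eq.~(\ref{WU}) for $\omega_2\to m_K$.

For $m_s>m_l$ we have $\delta_\eta>0$ and $\delta_\eta>\delta_\pi$. Since ${\rm Re}\,g$ is a nondecreasing function of $\delta$,
\begin{equation}
{\rm Re}\,w\ge\frac{4g_\eta}{N_c}>0 .
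\label{pos}
\end{equation}
The harmonic condition (\ref{harm}) therefore fails throughout this regime, and it underestimates the splitting of the $\Omega$ doublet.

Physical masses lie outside the controlled range, because $r_0\kappa_\eta$ is not small. With $\omega_1=211$ MeV and $B=16$ MeV from Ref.~\cite{Oh07}, Eq.~(\ref{UW}) would give ${\rm Re}\,U\approx35$ MeV and ${\rm Re}\,w\approx230$ MeV. We take this only as a sign that the couplings need not be small. In what follows they are free parameters.

\section{Mass spectrum}

Particle symbols will denote masses, and each prime indicates one kaon in mode 2. A bar denotes the average over a group of states with weights $2j+1$. The ground states follow from Eq.~(\ref{new}) in the usual way; in particular $h_1=\frac23(\Sigma^*-\Sigma)$.

For $n_2=1$, define $x_j=k,\,-1,\,-(k+1)$ for $j=k+1,\,k,\,k-1$. The last value is absent if $k=\frac12$. Then
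\begin{equation}
\Lambda'=M_{\rm sol}+\epsilon_2,\qquad\Sigma'_j=\Lambda'+\frac1{\mathcal I}+h_2x_j,\qquad\Omega'_j=\bar\Omega'+Wx_j,
\end{equation}
and the centroids of the multi-strangeness states are
\begin{equation}
\bar\Xi'=N+\epsilon_1+\epsilon_2+U,\qquad\bar\Omega'=M_{\rm sol}+2\epsilon_1+\epsilon_2+V_1+2U .
\end{equation}

For the $\Xi'$ states, $L=0$ or 1, and the spin-dependent part of $H$ is
\begin{equation}
h_1\bm R\cdot\bm J_1+\tfrac12(h_2+W)\,\bm L\cdot\bm J_2+\tfrac12(h_2-W)(\bm R-\bm J_1)\cdot\bm J_2 .
\end{equation}
The last operator only connects $L=0$ with $L=1$. Its square has expectation value $k(k+1)$ in the $L=0$ state. Hence
\begin{equation}
\Xi'_{k\pm1}=\bar\Xi'+\tfrac14h_1+\tfrac12(h_2+W)x_{k\pm1},
\end{equation}
and the two states with $j=k$ are the eigenvalues of
\begin{equation}
\bar\Xi'+\begin{pmatrix}-\frac34h_1&\frac12\sqrt{k(k+1)}\,(h_2-W)\\[2pt]\frac12\sqrt{k(k+1)}\,(h_2-W)&\frac14h_1-\frac12(h_2+W)\end{pmatrix}.
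\label{mat}
\end{equation}
We call them $\Xi_H$ and $\Xi_L$, with $\Xi_H\ge\Xi_L$.

The two hyperfine couplings of mode 2 can be read from the spectrum,
\begin{equation}
h_2=\frac{\Sigma'_{k+1}-\Sigma'_k}{k+1},\qquad W=\frac{\Omega'_{k+1}-\Omega'_k}{k+1}.
\end{equation}
Eliminating the remaining constants gives
\begin{align}
\bar\Sigma'-\bar\Sigma&=\Lambda'-\Lambda,\label{s1}\\
(\bar\Omega'-\Omega)+(\Lambda'-\Lambda)&=2(\bar\Xi'-\bar\Xi),\label{s2}\\
2\Xi'_{k+1}-\Xi_H-\Xi_L&=h_1+(k+\tfrac12)(h_2+W),\label{s3}\\
(\Xi_H-\Xi_L)^2&=\big[h_1-\tfrac12(h_2+W)\big]^2+k(k+1)(h_2-W)^2 .\label{s4}
\end{align}
For $k\ge\frac32$ there are three more relations,
\begin{equation}
\Sigma'_k-\Sigma'_{k-1}=kh_2,\quad\Omega'_k-\Omega'_{k-1}=kW,\quad\Xi'_{k+1}-\Xi'_{k-1}=(k+\tfrac12)(h_2+W).
\label{s5}
\end{equation}
These express all $n_2=1$ masses through the ground states and four inputs, namely $\Lambda'$, $\Sigma'_{k+1}$, $\Omega'_{k+1}$, and $\Omega'_k$. The inputs fix $\epsilon_2$, $h_2$, $U$, and $W$ and are otherwise unconstrained, so the list is complete. The relations with strangeness $-1$ follow already from the one-kaon formula \cite{CK85,IKOR04}.

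Equation (\ref{s2}) is the precise form of the equal spacing of parity partners noticed in Ref.~\cite{Oh07}. The excitation energy of the centroid need not be the same for $\Lambda$, $\Xi$, and $\Omega$. It is linear in the strangeness, with step $U-V_1$.

We now specialize to the $S$ wave and include $n_2=2$ and 3. There are 21 baryons and ten constants, which leaves eleven relations. Three hold for the ground states \cite{DJM,Oh07}:
\begin{gather}
\Sigma^*-\Sigma+\tfrac32(\Sigma-\Lambda)=\Delta-N,\qquad\Xi^*-\Xi=\Sigma^*-\Sigma,\nonumber\\
\Omega-3\Xi^*+3\Sigma^*-\Delta=0 .
\end{gather}
Three more follow on replacing every $P$-wave kaon by an $S$-wave kaon, and Eq.~(\ref{s1}) is a consequence of these six. The other five are Eqs.~(\ref{s2})--(\ref{s4}) and
\begin{align}
\Omega''_{3/2}-\Omega''_{1/2}&=\Omega'_{3/2}-\Omega'_{1/2},\label{s6}\\
\Omega-3\Omega'_{3/2}+3\Omega''_{3/2}-\Omega'''&=0 .\label{s7}
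\end{align}
Both sides of Eq.~(\ref{s6}) equal $\frac32W$. Equation (\ref{s7}) holds because, at $j=\frac32$ and $n_1+n_2=3$, the mass is quadratic in $n_2$. The first six relations and Eq.~(\ref{s6}) are equivalent to those stated in Ref.~\cite{Oh07}, which are thus shown to survive the anharmonic terms.

For $k=\frac12$, the spin algebra is that of a three-quark model with pair forces, in which the $S$-wave kaon acts as a fourth flavor. The relations therefore have counterparts among the sum rules for charmed baryons \cite{Franklin75}. Here the restriction to pair forces is derived from the $1/N_c$ expansion.

The symmetries and the counting give no relation at the next order. To see this, consider the operators in Table~\ref{tab:ops}. Each vanishes unless both occupation numbers are at least those of its row. Within a row, the operators shift the listed masses independently. The system is triangular, so the operators of weight at most 3 can shift all 21 masses independently.

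\begin{table}[t]
\centering
\begin{tabular}{cccc}\hline\hline
$(n_1,n_2)$ & States & Weight $\le2$ & Weight 3\\ \hline
$(0,0)$ & $N,\Delta$ & $1,\ \bm R^2$ & \\
$(1,0)$ & $\Lambda,\Sigma,\Sigma^*$ & $n_1,\ \bm R\cdot\bm J_1$ & $n_1\bm R^2$\\
$(2,0)$ & $\Xi,\Xi^*$ & $n_1(n_1-1)$ & $(n_1-1)\bm R\cdot\bm J_1$\\
$(3,0)$ & $\Omega$ & & $n_1(n_1-1)(n_1-2)$\\
$(1,1)$ & $\Xi_L,\Xi_H,\Xi'_{3/2}$ & $n_1n_2,\ \bm J_1\cdot\bm J_2$ & $n_2\bm R\cdot\bm J_1,\ n_1\bm R\cdot\bm J_2$\\
$(2,1)$ & $\Omega'_{1/2},\Omega'_{3/2}$ & & $n_1(n_1-1)n_2,\ (n_1-1)\bm J_1\cdot\bm J_2$\\ \hline\hline
\end{tabular}
\caption{Operators that first act in each sector, for $k=\frac12$. The other four sectors follow by interchanging the modes. Weight 3 corresponds to order $N_c^{-2}$.}
\label{tab:ops}
\end{table}

One consequence involves only $\Xi$ and $\Omega$ resonances. Put $T=h_1+h_2+W$ and $\mathcal D=\Xi_H-\Xi_L$. For $k=\frac12$, Eq.~(\ref{s4}) can be written as
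\begin{equation}
\mathcal D^2=\tfrac14(3W-T)^2+\tfrac34(h_1-h_2)^2 .
\end{equation}
Neglecting widths and using Eq.~(\ref{s3}), we obtain
\begin{equation}
\Big|(\Omega'_{3/2}-\Omega'_{1/2})-\Big(\Xi'_{3/2}-\frac{\Xi_H+\Xi_L}2\Big)\Big|\le\Xi_H-\Xi_L .
\label{ineq}
\end{equation}

For the comparison with data we use real masses \cite{PDG24}. As in Ref.~\cite{Oh07}, we take $\Lambda'=1405$ MeV and fit $N(939)$, $\Delta(1232)$, $\Lambda(1116)$, $\Sigma(1385)$, and $\Xi(1318)$. In MeV, this gives
\begin{equation}
M_{\rm sol}=865.75,\quad1/\mathcal I=195.3,\quad\epsilon_1=250.25,\quad h_1=147.3,\quad V_1=25.8 .
\end{equation}
The other three ground states are then reproduced within 30 MeV. We regard this as the minimum uncertainty of the numbers below.

Assignment A is that of Ref.~\cite{Oh07}, with $\Xi_L=1610$, $\Xi_H=1690$, and $\Xi'_{3/2}=1823$ MeV. Equations (\ref{ineq}) and (\ref{s2}) give
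\begin{equation}
93\mbox{ MeV}\le\Omega'_{3/2}-\Omega'_{1/2}\le253\mbox{ MeV},\qquad\bar\Omega'=1947\mbox{ MeV}.
\end{equation}
Under this assignment the doublet is neither degenerate nor inverted, whatever the kaon-kaon interaction. In particular, $\Omega(2109)$ cannot be the $\frac12^-$ partner of $\Omega(2012)$.

Equations (\ref{s3}) and (\ref{s4}) give $h_2+W=198.7$ MeV and $|h_2-W|=73.9$ MeV. There are thus two solutions, A1 and A2, shown in Table~\ref{tab:mass}. Solution A2 predicts $\Omega(\frac32^-)$ at 2015 MeV, with its partner at the $\Xi\bar K$ threshold. It has no counterpart in Eq.~(\ref{old}), since $W>h_2>0$ would there require $c_1>1$.

The very close agreement of A2 with $\Omega(2012)$ is partly accidental, and A1 is not excluded. The sign in Eq.~(\ref{pos}) favors A2. On the other hand, the Skyrme model value $\mathcal Ih_2\approx0.8$ \cite{IKOR04} favors A1. The position of $\Omega(\frac12^-)$ or $\Sigma(\frac12^-)$ would decide between them.

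\begin{table}[t]
\centering
\begin{tabular}{ccccc}\hline\hline
 & Ref.~\cite{Oh07} & A1 & A2 & B\\ \hline
$U$ & 0 & 8 & 8 & 73\\
$h_2$ & 125 & 136 & 62 & 64\\
$W$ & 94 & 62 & 136 & 64\\
$w$ & 0 & $-40$ & 89 & 16\\ \hline
$\Sigma(\frac12^-)$ & 1475 & 1464 & 1538 & 1536\\
$\Sigma(\frac32^-)$ & 1663 & 1668 & 1632 & 1632\\
$\Xi_L(\frac12^-)$ & 1614 & \underline{1610} & \underline{1610} & 1691\\
$\Xi_H(\frac12^-)$ & 1660 & \underline{1690} & \underline{1690} & 1774\\
$\Xi(\frac32^-)$ & \underline{1820} & \underline{1823} & \underline{1823} & 1870\\
$\Omega(\frac12^-)$ & 1837 & 1885 & 1811 & \underline{2013}\\
$\Omega(\frac32^-)$ & 1978 & 1979 & 2015 & \underline{2109}\\ \hline\hline
\end{tabular}
\caption{Couplings and masses in MeV for one $S$-wave kaon. Inputs are underlined. Column B also assumes the SU(3) value $h_2=W$.}
\label{tab:mass}
\end{table}

The complete formula also admits an assignment B, in which $\Omega(2012)$ has $\frac12^-$ and $\Omega(2109)$ has $\frac32^-$. This order was considered in Ref.~\cite{BES25}, although the small width of $\Omega(2012)$ disfavors it. It requires $U=73$ MeV. The upper left element of Eq.~(\ref{mat}) then gives $\Xi_L\le1691$ MeV, with equality for $h_2=W$. In that case $\Xi(1690)$ is the lowest state of the family, and $\Xi(1620)$ is not described.

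In assignment B, $\Xi(1820)$ may instead belong to the $D$-wave mode with $k=\frac32$. This mode lies close to threshold and is known to describe $\Lambda(1520)$, $\Sigma(1670)$, and $\Sigma(1775)$ \cite{IKOR04}, which give $h_2=40$ MeV. With $\Xi_L=1823$ MeV and $W=h_2$, we find $U=91$ MeV and a $\Xi(\frac52^-)$ at 2030 MeV. The latter moves only to 2011 MeV for $W=0$, and it is a candidate for $\Xi(2030)$.

\section{Magnetic Moments}

We return to the $S$ wave and keep the operator of Refs.~\cite{OMRS91,Oh07},
\begin{equation}
\hat\mu=\mu_{s0}R^z+\mu_{s1}J_1^z+\mu_{s2}J_2^z-2(\mu_{v0}+\mu_{v1}n_1+\mu_{v2}n_2)D^{33}.
\end{equation}
Reference \cite{Oh07} evaluated it for $\Xi$ states of definite $(\bm J_1+\bm J_2)^2$. The mixing angle between these states is a ratio of $1/N_c$ terms, so it is of order $N_c^0$. It can be included without a new parameter.

For a $\Xi'$ of given charge, $D^{33}$ is proportional to $R^z$. Therefore
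\begin{equation}
\hat\mu=2(\mu_*-\mu_\Lambda-\mu_{\Lambda'})R^z+2\mu_\Lambda J_1^z+2\mu_{\Lambda'}J_2^z ,
\end{equation}
where $\mu_*$ is the moment of the $\Xi'_{3/2}$ of the same charge. For three spins $\frac12$ coupled to $j=j_z=\frac12$, the projection theorem gives $\langle R^z\rangle=-\frac23\langle\bm J_1\cdot\bm J_2\rangle$. Since $\Xi_{H,L}=\bar\Xi'-T/4\pm\mathcal D/2$, the Feynman-Hellmann theorem yields
\begin{equation}
\langle R^z\rangle_{H,L}=-\frac23\frac{\partial\Xi_{H,L}}{\partial W}=\frac16\mp\frac{3W-T}{6\mathcal D}.
\end{equation}
The same expression holds for $J_1^z$ with $h_2$ in place of $W$, and for $J_2^z$ with $h_1$. Thus
\begin{equation}
\mu(\Xi_{H,L})=\frac{\mu_*}3\mp\frac{(W-\frac13T)\,\mu_*+(h_2-W)\,\mu_\Lambda+(h_1-W)\,\mu_{\Lambda'}}{\mathcal D}.
\label{mu}
\end{equation}
Every coefficient is a ratio of mass differences. The sum $\mu(\Xi_H)+\mu(\Xi_L)=\frac23\mu_*$ is independent of the mixing.

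For the isovector combination $\mu_V=\mu(\Xi^0)-\mu(\Xi^-)$, the $\Lambda$ moments cancel:
\begin{equation}
\frac{\mu_V(\Xi_{H,L})}{\mu_V(\Xi'_{3/2})}=\frac13\mp\frac{W-\frac13T}{\mathcal D}.
\end{equation}
For $\Xi(1690)$ and $\Xi(1620)$, these ratios are $1.00$ and $-0.33$ in A1, essentially the unmixed values. In A2 they are $0.07$ and $0.60$. The sign for $\Xi(1620)$ therefore distinguishes two solutions that have identical $\Xi$ masses.

\section{Conclusion}

We have completed the mass formula of the bound state model at order $1/N_c$ for baryons with two kinds of kaons. The interaction between unlike kaons has two independent couplings, and their harmonic values are exact in the SU(3) limit. Equations (\ref{WU}) and (\ref{WW}) give the first corrections for any excited mode. Equation (\ref{UW}) gives the couplings explicitly for a loosely bound $S$-wave kaon, and shows that the harmonic values are wrong once the symmetry is broken. The sum rules of Sec.~IV do not depend on these couplings, and they exhaust the mass relations of this order.

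Two limitations remain. We have no controlled calculation of $U$ and $W$ at physical quark masses. In addition, the identification of the model states with observed resonances is a hypothesis, as it is in Ref.~\cite{Oh07}. In the SU(3) limit, the multiplet of $\Lambda(1405)$ shrinks to a singlet at $N_c=3$ \cite{CL05,RHJ08}. The existence of its partners at $N_c=3$ is therefore not guaranteed by the large $N_c$ expansion.

The sum rules make this hypothesis testable. If $\Xi(1620)$, $\Xi(1690)$, and $\Xi(1820)$ are the $S$-wave family, an $\Omega(\frac12^-)$ should lie between about 1.8 and 1.9 GeV. Its absence could not be repaired by any kaon-kaon interaction of order $1/N_c$. A search in this region, together with a measurement of the spin of $\Omega(2012)$, would be the most direct test.

\end{document}
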